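\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\del}{\mathrm{Del}}
\newcommand{\wit}{\mathrm{Wit}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Witnesses with a margin: a short proof that distance\\
comparisons compute perturbed Delaunay triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The usual way to compute a Delaunay triangulation in dimension $d$ relies on a
predicate of degree $d+2$. Boissonnat, Dyer and Ghosh proved that degree $2$ is
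enough if the input net $L$ may be perturbed slightly. One algorithm of theirs
makes the witness complex of a finite witness set $W$ equal to the Delaunay
triangulation. A second, much more involved algorithm runs in time sublinear in
$|W|$ and returns protected, thick simplices. We obtain both results from one
short argument, in which a witness must win its comparisons by a margin. An
inequality for affine dependences shows that the margin is itself a certificate
of protection. With margin zero we recover the first theorem. With a positive
margin, the same algorithm run on a coarse subset of $W$ gives all the
guarantees of the second, under a weaker hypothesis and in a time that does not
depend on $|W|$.
\end{abstract}

\section{Introduction}

The witness complex $\wit(L,W)$ of de Silva and Carlsson~\cite{dSC04} records
which points of a set $L$ of landmarks are nearest to the points of a set $W$ of
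witnesses. It is built from distance comparisons alone, and in Euclidean space
it is a subcomplex of the Delaunay complex $\del(L)$~\cite{dS08}. When $W$ is
finite, simplices may be missing. Boissonnat, Dyer and Ghosh~\cite{BDG15} dealt
with this in two theorems. By their Theorem~18, if $W$ is dense enough, randomly
perturbing the landmarks around the defects of the complex leads, after $O(|L|)$
perturbations, to a nearby set $L'$ with $\wit(L',W)=\del(L')$. By their
Theorem~26, if $W$ is a grid, such a Delaunay triangulation can be computed in
time sublinear in $|W|$, with lower bounds on the protection and the thickness
of its simplices.

We derive both theorems from a single statement about witnesses with a margin
$\eta\geq0$. The geometry consists of three short lemmas
(Section~\ref{sec:identity}). One probability estimate then gives the general
result, Theorem~\ref{thm:main}, whose case $\eta=0$ is the first theorem
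(Section~\ref{sec:algo}). A positive margin gives the second
(Section~\ref{sec:sublinear}). The proof has the following features.

\begin{description}
\item[1. The margin is the certificate.] One inequality proves de Silva's
inclusion and shows that a $d$-simplex whose faces are witnessed with margin
$\eta$ is protected by the same amount. No circumcentre has to be located, even
approximately, and no separate check of the output is needed.

\item[2. Sublinear time by discarding witnesses.] The time bound
of~\cite{BDG15} already pays for a grid at the scale of the protection, so we
keep only that many witnesses. This removes the relaxed Delaunay complex, the
clustering of approximate centres, the pyramid of grids and the cut-off on its
number of cells.

\item[3. Few prerequisites.] Beyond elementary convexity, we use only
Delaunay's theorem and the Moser--Tardos theorem. The results on witnesses,
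inheritance of protection, thickness and spherical shells that~\cite{BDG15}
imports from other papers are each replaced by a few lines.

\item[4. No loss of strength.] The explicit constants of~\cite{BDG15} are met or
improved. In the second theorem, the perturbation radius need only be linear in
the resolution $\e$ of $W$, instead of proportional to $\sqrt{\e}$, and a
logarithmic factor disappears from the running time.
\end{description}

The first theorem is proved for the very algorithm of~\cite{BDG15}. The second
is stated there for a different algorithm. We reach its guarantees without that
algorithm, and make no claim about it.

\subsection{Previous work}

The perturbation algorithm, its stopping rule by good links, and the plan of
applying the Moser--Tardos theorem~\cite{MT10} to a union bound over spherical
shells all come from~\cite{BDG15}. Protection was introduced in~\cite{BDG13},
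where it is shown that protected neighbours force a simplex to be thick. An
earlier perturbation scheme that achieves protection is given in~\cite{BDG14}.
Protection in squared distance, and its transfer to faces by averaging
circumcentres, are due to Boissonnat, Dyer, Ghosh and Oudot~\cite{BDGO17};
Lemma~\ref{lem:complete} is a direct version of their averaging argument. The
book~\cite{BCY18} gives an account of this circle of ideas.

De Silva~\cite{dS03} proved his inclusion by induction on the dimension of the
simplex. His robust witnesses are a qualitative form of witnesses with a margin.
The use of affine dependences in Lemma~\ref{lem:sound} is modelled on the
classical Radon-type proof that balls cannot cut out all subsets of $d+2$ points
of $\R^d$, a result of Dudley~\cite{Dud79}. We have not seen the quantitative
conclusion of that lemma elsewhere, and we know of no earlier simplification of
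the sublinear algorithm.

\subsection{Notation}

The finite sets $L$ and $W$ lie in $\T^d=\R^d/\Z^d$. We identify them with their
periodic extensions to $\R^d$, as in~\cite[Section~6]{BDG15}, and build all
complexes there. The cardinality $|L|$ refers to one period.\footnote{For small
$\lambda$ this gives the same complexes as the distance on $\T^d$. To cover the
whole range $\lambda\leq1/4$ the periodic reading is necessary: with the
distance on $\T^1$ and a dense $W$, three nearly equally spaced landmarks span a
triangle of the witness complex, and that triangle is never Delaunay.}

The set $W$ is an \emph{$\e$-sample}: every point is at distance less than $\e$
from it. The set $L$ is a \emph{$(\lambda,\bmu)$-net} with $\lambda\leq1/4$:
every point is within $\lambda$ of $L$, and distinct landmarks are at least
$\mu=\bmu\lambda$ apart. Necessarily $\bmu\leq2$. By comparing volumes,
\begin{equation}\label{eq:packing}
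\text{a ball of radius $r$ contains at most $(1+2r/\mu)^d$ points of $L$.}
\end{equation}
Fix $0<\rho\leq\mu/4$. Throughout, $L'$ is a periodic set obtained by moving
each $p\in L$ to a point $p'$ of the open ball $B(p,\rho)$. Its points are at
least $\mu/2$ apart, and every point of $\R^d$ is at distance less than
$\lambda'=\lambda+\rho\leq3\lambda/2$ from $L'$. Constants in $O(\cdot)$ depend
only on $d$.

\section{Delaunay complexes and witnesses with a margin}

A \emph{simplex} is a nonempty finite subset of $L'$, and a $k$-simplex has
$k+1$ points. A sphere is \emph{empty} if no point of $L'$ lies strictly inside
it; its radius is then less than $\lambda'$. The \emph{Delaunay complex}
$\del(L')$ consists of the simplices that lie on an empty sphere. We call $L'$
\emph{generic} if no empty sphere passes through $d+2$ of its points. Delaunay's
theorem~\cite{Del34} says that $\del(L')$ is then a triangulation of $\R^d$. In
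particular, for each vertex $v$ of a Delaunay $d$-simplex $\sigma$ there is
exactly one other Delaunay $d$-simplex containing $\sigma\setminus\{v\}$. We
call it the \emph{neighbour} $\sigma^v$. Any two Delaunay $d$-simplices are
joined by a chain of neighbours.

The \emph{power function} of the sphere with centre $c$ and radius $r$ is
$h(x)=\norm{x-c}^2-r^2$. The difference of two power functions is affine. For an
affinely independent $d$-simplex $\sigma$, we write $c_\sigma$, $R_\sigma$ and
$h_\sigma$ for the centre, radius and power function of its circumsphere. The
simplex is \emph{$\delta$-protected} if $\norm{q-c_\sigma}>R_\sigma+\delta$ for
all $q\in L'\setminus\sigma$. Its \emph{thickness} $\Theta(\sigma)$ is its
smallest altitude divided by $d$ times its diameter.

\begin{definition}[Witness with a margin]
Let $\eta\geq0$. A point $w$ \emph{witnesses a simplex $\tau$ with margin
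$\eta$} if
\[
\norm{w-u}^2+\eta\leq\norm{w-q}^2
\qquad\text{for all $u\in\tau$ and $q\in L'\setminus\tau$.}
\]
A simplex $\sigma$ belongs to $\wit_\eta(L',W)$ if each of its faces, including
$\sigma$ itself, is witnessed with margin $\eta$ by some point of $W$.
\end{definition}

The test has degree $2$ in the coordinates. The usual witness complex is
$\wit=\wit_0$, and $\wit_\eta\subseteq\wit$.

\begin{definition}[Good link]
A point of $L'$ has a \emph{good link} in a complex if it is a vertex whose link
is a nonempty pure $(d-1)$-complex, with every $(d-2)$-simplex lying in exactly
two $(d-1)$-simplices. (For $d=1$, the link must be two points.) Otherwise it
has a \emph{bad link}.
\end{definition}

All vertices of a triangulation of $\R^d$ have good links.

\section{Identity of the two complexes}\label{sec:identity}

In this section $L'$ is generic and $K=\wit_\eta(L',W)$.

\subsection{Protection from witnesses}

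\begin{lemma}[The margin is a certificate]\label{lem:sound}
Every $\sigma\in K$ is a Delaunay simplex. If $\sigma$ is a $d$-simplex, then
$h_\sigma(q)\geq\eta$ for all $q\in L'\setminus\sigma$.
\end{lemma}

\begin{proof}
Let $(a_u)_{u\in L'}$ be an affine dependence: it has finite support,
$\sum a_u=0$ and $\sum a_u u=0$. Suppose that $a_u\leq0$ outside $\sigma$. We
claim that every power function $h$ satisfies
\begin{equation}\label{eq:key}
\sum_u a_u\,h(u)\;\leq\;-\eta\sum_{u:\,a_u<0}|a_u| .
\end{equation}
We may assume $a\neq0$. Then $\tau=\{u:a_u>0\}$ is a face of $\sigma$, so it has
a witness $w$ with margin $\eta$. The left side of~\eqref{eq:key} is the same
for all $h$, since $a$ annihilates affine functions. Choose the sphere centred
at $w$ through the farthest point of $\tau$. Then $h\leq0$ on $\tau$ and
$h\geq\eta$ on $L'\setminus\tau$, which gives~\eqref{eq:key}.

The barycentre of $\sigma$ lies in the convex hull of some Delaunay $d$-simplex
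$\sigma_0$. Let $a$ be the uniform weights on $\sigma$ minus the barycentric
coordinates of that point in $\sigma_0$, and take $h=h_{\sigma_0}$.
Then~\eqref{eq:key} says that the mean of $h_{\sigma_0}$ over $\sigma$ is at
most $0$. But $h_{\sigma_0}$ is zero on $\sigma_0$ and positive on the rest of
$L'$. Hence $\sigma\subseteq\sigma_0$.

If $\sigma$ is a $d$-simplex and $q\in L'\setminus\sigma$, write
$q=\sum_{u\in\sigma}a_u u$ in barycentric coordinates and put $a_q=-1$. With
$h=h_\sigma$, inequality~\eqref{eq:key} gives $-h_\sigma(q)\leq-\eta$.
\end{proof}

\subsection{Witnesses from protection}

Put
\[
t=\eta+7\e\lambda .
\]

\begin{definition}[Exposed point]
Let $\sigma\subset L'$ be an affinely independent $d$-simplex with
$R_\sigma<\lambda'$, and let $q\in L'\setminus\sigma$. The pair $(\sigma,q)$ is
\emph{critical} if $0\leq h_\sigma(q)<(d+1)t$. The $d+2$ points of a critical
pair are said to be \emph{exposed}.
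\end{definition}

\begin{lemma}[Bad links are exposed]\label{lem:complete}
If $t\leq\lambda^2$ and $p'$ is not exposed, then $p'$ has a good link in $K$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a Delaunay $d$-simplex containing $p'$, and let $\tau$ be a face
of $\sigma$. Let $h$ be the average of $h_\sigma$ and the functions
$h_{\sigma^v}$, $v\in\sigma\setminus\tau$. These are at most $d+1$ functions,
each nonnegative on $L'$ and zero on $\tau$. Every pair $(\sigma,q)$ with
$q\notin\sigma$, and every pair $(\sigma^v,v)$, involves $p'$ and so is not
critical. Thus at each point of $L'\setminus\tau$ one of the functions is at
least $(d+1)t$, and $h\geq t$ there.

The average $h$ is the power function of an empty sphere through $\tau$, with
some centre $z$ and radius $r<3\lambda/2$. The points of $L'\setminus\tau$ are
at distance at least $r_1=\sqrt{r^2+t}$ from $z$, and
$7\e\lambda\leq t\leq\lambda^2$ gives $\e\leq r_1\leq2\lambda$. Take $w\in W$
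within $\e$ of $z$. For $u\in\tau$ and $q\in L'\setminus\tau$,
\[
\norm{w-q}^2-\norm{w-u}^2\geq(r_1-\e)^2-(r+\e)^2=t-2\e(r_1+r)\geq\eta .
\]
So $\sigma\in K$. Since $K\subseteq\del(L')$ by Lemma~\ref{lem:sound}, the point
$p'$ has the same link in both complexes.
\end{proof}

\subsection{The stopping criterion}

\begin{lemma}[Identity and thickness]\label{lem:links}
If all points of $L'$ have good links in $K$, then $K=\wit(L',W)=\del(L')$, and
every $d$-simplex of $K$ has thickness at least $\eta/(18d\lambda^2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sound}, $K\subseteq\wit(L',W)\subseteq\del(L')$. As the links
are good, $K$ contains a $d$-simplex, and each facet of a $d$-simplex of $K$
lies in a second one. So $K$ is closed under taking neighbours, and
$K=\del(L')$.

Let $v$ be a vertex of a $d$-simplex $\sigma\in K$. The affine function
$h_{\sigma^v}-h_\sigma$ vanishes on $\sigma\setminus\{v\}$, and is at least
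$\eta$ at $v$ by Lemma~\ref{lem:sound}. Its gradient has norm
$2\norm{c_\sigma-c_{\sigma^v}}<4\lambda'$, because the two circumspheres meet.
The altitude of $v$ is therefore at least $\eta/(4\lambda')$. The diameter of
$\sigma$ is less than $2\lambda'$, and $8\lambda'^2\leq18\lambda^2$.
\end{proof}

\section{Perturbing the landmarks}\label{sec:algo}

For $p\in L$ let $I(p)=L\cap B(p,5\lambda+3\mu/2)$. To \emph{perturb} $p$ is to
draw a fresh point $p'$ uniformly from $B(p,\rho)$, moving its periodic copies
with it. For $\eta=0$, Algorithm~\ref{alg} is Algorithm~1 of~\cite{BDG15}.

\begin{algorithm}[ht]
\caption{Delaunay triangulation from witnesses with a margin}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} $L$, $W$, $\lambda$, $\mu$, $\rho$, $\eta$
\STATE perturb every point of $L$
\WHILE{some $p'$ has a bad link in $\wit_\eta(L',W)$}
\STATE choose one such $p'$ and perturb every point of $I(p)$
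\ENDWHILE
\STATE \textbf{Output:} $L'$ and $\wit_\eta(L',W)$
\end{algorithmic}
\end{algorithm}

The analysis uses the constants
\[
N=\Big(\frac{12}{\bmu}\Big)^d,\qquad
D=\Big(\frac{34}{\bmu}\Big)^d,\qquad
\kappa^{-1}=\frac{2e\,d(d+2)\,N^{d+1}(D+1)}{d!},
\]
and the hypothesis
\begin{equation}\label{eq:hyp}
t=\eta+7\e\lambda\;\leq\;\kappa\mu\rho .
\end{equation}
Since $N^{d+1}\geq d!$, we have $\kappa\leq1/(d+1)$. So~\eqref{eq:hyp} implies
$t\leq\mu\rho\leq\lambda^2$, and also
\[
s:=\frac{2(d+1)t}{\mu}\leq2\rho\leq\frac{\mu}{2}.
\]

\subsection{The Moser--Tardos theorem}

\begin{theorem}[Moser and Tardos]\label{thm:MT}
Consider finitely many independent random variables and $n$ events, each
determined by a specified subset of the variables. Suppose that each event has
probability at most $1/(e(D+1))$ and shares variables with at most $D$ other
events. Sample all the variables. Then, while some event holds, choose one that
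does, by any rule, and resample its variables. The expected number of resampling
steps is at most $n/D$.
\end{theorem}

This is~\cite[Theorem~1.2]{MT10} with all weights equal to $1/(D+1)$. The
subsets are taken there to be minimal, but minimality plays no part in the
proof.

\subsection{A probability estimate}

\begin{lemma}[Exposure is local and unlikely]\label{lem:prob}
Assume~\eqref{eq:hyp}, and perturb the points of $L$ independently. The event
$A_p$ that $p'$ is exposed is determined by the points $q'$ with $q\in I(p)$,
and has probability at most $1/(e(D+1))$.
\end{lemma}

\begin{proof}
Let $(\sigma,q')$ be a critical pair involving $p'$. The vertices of $\sigma$
are at least $\mu/2$ apart, so $R_\sigma\geq\mu/4$, and
\begin{equation}\label{eq:shell}
0\leq\norm{q'-c_\sigma}-R_\sigma\leq\frac{h_\sigma(q')}{2R_\sigma}<s .
\end{equation}
The $d+2$ points are thus less than $2\lambda'+s\leq4\lambda\leq1$ apart, so no
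two are periodic copies of each other. Their unperturbed positions are within
$2\lambda'+s+2\rho\leq2\lambda+3\mu/2$ of $p$. The landmarks this close to $p$
belong to $I(p)$, which proves the first claim. By~\eqref{eq:packing} there are
at most $(4+4/\bmu)^d\leq N$ of them. Since $p$ is one of the $d+2$ points,
there are at most $(d+2)N^{d+1}/(d+1)!$ candidates for the pair.

Fix a candidate and condition on the vertices of $\sigma$. The point $q'$ is
still uniform in $B=B(q,\rho)$. The part of any sphere inside $B$ lies on the
boundary of a convex subset of $B$, so its area is at most that of $\partial B$,
which is $d\,\vol(B)/\rho$. Integrating over the radii in
$[R_\sigma,R_\sigma+s]$ shows that~\eqref{eq:shell} has probability at most
$ds/\rho$. Hence
\[
\Pr[A_p]\leq\frac{(d+2)N^{d+1}}{(d+1)!}\cdot\frac{2d(d+1)t}{\mu\rho}
\leq\frac{1}{e(D+1)} . \qedhere
\]
\end{proof}

\subsection{Correctness of the algorithm}

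\begin{theorem}\label{thm:main}
Assume $\rho\leq\mu/4$ and~\eqref{eq:hyp}. Algorithm~\ref{alg} terminates with
probability $1$. In expectation it makes at most $|L|/D$ iterations and at most
$2|L|$ point perturbations in all. Each landmark moves by less than $\rho$, and
the output is
\[
\wit_\eta(L',W)=\wit(L',W)=\del(L').
\]
Each of its $d$-simplices $\sigma$ satisfies $h_\sigma\geq\eta$ on
$L'\setminus\sigma$ and $\Theta(\sigma)\geq\eta/(18d\lambda^2)$.
\end{theorem}

\begin{proof}
Almost surely, every set $L'$ met by the algorithm is generic. Indeed, $d+2$
points on an empty sphere are less than $2\lambda'<1$ apart, so they come from
different draws. There are countably many tuples of draws, and each is
cospherical with probability $0$.

Assign to $A_p$ the variables indexed by $I(p)$. If $A_p$ and $A_q$ share a
variable, a copy of $q$ lies within $10\lambda+3\mu$ of $p$.
By~\eqref{eq:packing}, at most $(7+20/\bmu)^d\leq D$ landmarks are that close to
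$p$; in particular $|I(p)|\leq D$. By Lemma~\ref{lem:prob},
Theorem~\ref{thm:MT} applies to the $|L|$ events $A_p$.

By Lemma~\ref{lem:complete}, the algorithm perturbs $I(p)$ only when $A_p$
holds. Its run is therefore an initial part of a Moser--Tardos run. So it makes
at most $|L|/D$ iterations in expectation, each with at most $D$ perturbations,
after the $|L|$ initial ones. When it stops all links are good, and
Lemmas~\ref{lem:sound} and~\ref{lem:links} give the remaining claims.
\end{proof}

The results of~\cite{BDG15} are expressed through the constant $J<1$ given by
\[
J^{-1}=\frac{2e\,\pi^{d-1}}{(d+1)!}\Big(\frac{14}{\bmu}\Big)^{d(d+2)}
\bigg(\Big(\frac{27}{\bmu}\Big)^{d}+1\bigg),
\qquad\text{and through}\qquad \delta=J\rho .
\]
Using $(7/6)^2\cdot27/34>1$ and $14/\bmu\geq7$, we find
\[
\frac{\kappa}{J}\geq\frac{\pi^{d-1}}{d(d+1)(d+2)}
\Big(\frac{14}{\bmu}\Big)^{d}\Big(\frac76\Big)^{d(d+1)}\Big(\frac{27}{34}\Big)^{d}
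\geq\frac{14\,(7\pi)^{d-1}}{\bmu\,d(d+1)(d+2)} .
\]
The right side increases with $d$. Its values at $d=1$ and $d=2$ give
\begin{equation}\label{eq:compare}
\kappa\mu\rho\geq\tfrac73\lambda\delta\quad\text{for all $d$},\qquad
\kappa\mu\rho\geq12\lambda\delta\quad\text{for $d\geq2$}.
\end{equation}

\begin{corollary}[{Theorem 18 of~\cite{BDG15}}]
If $\mu/4\geq\rho\geq24d\e/(\bmu J)$, then Algorithm~\ref{alg} with $\eta=0$
terminates almost surely, after at most $2|L|$ point perturbations in
expectation. It outputs $\wit(L',W)=\del(L')$ for a set $L'$ within distance
$\rho$ of $L$.
\end{corollary}

\begin{proof}
We have $\e\leq\delta/12$, so~\eqref{eq:compare} gives~\eqref{eq:hyp}. (Also
$\e<\mu/4$, so every point of $L'$ is a vertex of $\wit(L',W)$, and our loop
condition is the one in~\cite{BDG15}.)
\end{proof}

\section{Sublinear running time}\label{sec:sublinear}

As in~\cite{BDG15}, we now take $W$ to be a grid. Arithmetic operations,
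rounding to a grid and drawing a point from a ball have unit cost. We keep
$\delta=J\rho$, so that $\delta\leq\mu/4$, and we assume $\e\leq\delta/6$.

Cut the unit cube into $k^d$ equal cubes, where $k=\lceil3\sqrt d/\delta\rceil$,
and round the centre of each to a nearest point of $W$. The resulting set
$W_0\subseteq W$ is a $(\delta/3)$-sample. A ball of radius $O(\lambda)$
contains $O((\lambda/\delta)^d)$ of its points, and they can be listed in that
time. The sublinear algorithm is Algorithm~\ref{alg} run on $W_0$, with
$\eta=4\lambda\delta$ if $d\geq2$ and $\eta=0$ if $d=1$.

\begin{theorem}\label{thm:fast}
If $\rho\leq\mu/4$ and $\e\leq\delta/6$, this algorithm terminates almost surely
and outputs $\del(L')=\wit(L',W)$ for a set $L'$ within distance $\rho$ of $L$.
Every $d$-simplex of the output is $\delta$-protected and has thickness at least
$\delta/(5d\lambda)$. The expected running time is
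\[
O\Big(|L|\,\bmu^{-d(d+2)}\,(\lambda/\delta)^d\Big).
\]
\end{theorem}

\begin{proof}
\emph{Output.} By~\eqref{eq:compare}, hypothesis~\eqref{eq:hyp} holds for $W_0$,
with $\delta/3$ in place of $\e$. So Theorem~\ref{thm:main} applies, and
\[
\del(L')=\wit_\eta(L',W_0)\subseteq\wit(L',W)\subseteq\del(L').
\]
For $d\geq2$, the thickness is at least
$4\lambda\delta/(18d\lambda^2)\geq\delta/(5d\lambda)$. Moreover
$h_\sigma\geq4\lambda\delta>2R_\sigma\delta+\delta^2$ on $L'\setminus\sigma$,
which gives $\delta$-protection. For $d=1$ the thickness is $1$, and protection
follows from the separation $\mu/2>\delta$.

\emph{Cost of testing one link.} A simplex of $\wit_\eta(L',W_0)$ containing
$p'$ is Delaunay, so it has at most $d+1$ vertices, all in $B(p',2\lambda')$. A
witness $w$ of one of its faces is within $\lambda'$ of the nearest vertex of
that face. Hence $w\in B(p',3\lambda')$, and $w$ is within $5\lambda'$ of every
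vertex. Landmarks outside $B(p',9\lambda')$ are at least $6\lambda'$ from $w$,
so they satisfy the witness inequality automatically, as $\eta\leq\lambda^2$.
The link of $p'$ therefore depends only on the $m=O(\bmu^{-d})$ landmarks and
the $O((\lambda/\delta)^d)$ witnesses within distance $O(\lambda)$ of $p$. Try
every set of at most $d+1$ of these landmarks against every one of these
witnesses, with $O(m)$ comparisons each time. The link can be read from the
resulting table and tested in $O(m^{d+1})$ further steps. The total is
$O(m^{d+2}(\lambda/\delta)^d)$.

\emph{Number of tests.} To list nearby landmarks, sort $L$ once into cubical
buckets of side about $\lambda$; there are $O(\lambda^{-d})=O(|L|)$ buckets.
Test all $|L|$ links at the start and keep a list of the bad ones. An iteration
at $p$ affects only the $O(\bmu^{-d})=O(D)$ links within distance $O(\lambda)$
of $p$. At most $|L|/D$ iterations are expected, so the expected number of tests
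is $O(|L|)$.
\end{proof}

Theorem~\ref{thm:fast} gives every guarantee of~\cite[Theorem~26]{BDG15}, as we
now check. That theorem assumes $\rho\leq\mu/4$ and
$\rho/\lambda=\Omega\big(\sqrt{\e/\lambda}\,/(J\bmu)\big)$, in the explicit form
$\delta/\lambda'\geq50d^{3/4}\bmu^{-1}\sqrt{\e/\lambda}$. This implies
$\e\leq\delta^2/(625\lambda)\leq\delta/6$. It promises protection $\delta^*$ for
a certain $\delta^*\in(0,\delta)$, and the thickness and running time
\[
\Theta_*=\frac{\bar\delta^*(\bmu/3+\bar\delta^*)}{8d},\qquad
O\bigg(\frac{|L|}{\Theta_*^d\,\bmu^{d^2+d}}\log\frac{\lambda}{\e}\bigg),
\]
where $\bar\delta^*=\delta^*/\lambda'$. Since
$\bar\delta^*\leq\delta/\lambda\leq\bmu/4$, we have
$\Theta_*\leq\bmu\delta/(12d\lambda)$. So our thickness bound exceeds
$\Theta_*$, and our running time is $O(|L|\,\Theta_*^{-d}\,\bmu^{-d^2-d})$.

\section{Discussion}

The sublinear algorithm of~\cite{BDG15} certifies a simplex at one point, which
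must be very close to its circumcentre. The accuracy with which that point is
found depends on the thickness, which in turn depends on the protection. This
is the source of the condition $\e=O(\delta^2/\lambda)$.
Inequality~\eqref{eq:key} certifies the simplex through the witnesses of all its
faces, wherever they lie. Thickness then becomes a consequence and is never used
in the analysis, so witnesses at spacing proportional to $\delta$ suffice.

We have not improved the order of the protection: $\kappa^{-1}$, like $J^{-1}$,
is $(4/\bmu)^{O(d^2)}$. The exponent comes from the union bound over
$(d+2)$-tuples in Lemma~\ref{lem:prob}.

\end{document}
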